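\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=155mm,textheight=235mm,centering]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\F}{\mathbb F}
\newcommand{\dcup}{\mathbin{\dot\cup}}
\newcommand{\term}[1]{\textit{\textbf{#1}}}

\title[The optimal orbit bound for lattice representations]{The optimal orbit bound for lattice representations of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lambda(G)$ be the least number of automorphism orbits of a finite lattice whose automorphism group is isomorphic to the finite group $G$. Du, Lucchini, Morris and Spiga proved that $\lambda(G)\leq50$, settling a conjecture of Babai and Goodman, and left open the best constant. We show that the best constant is $8$. Every finite group is represented by a lattice with at most eight orbits, one of them regular, and large elementary abelian $2$-groups need eight orbits. The upper bound rests on the existence, in every finite group, of a generating set of minimum size made up of involutions, all but at most one pair of which commute, and a single set in which no quotient of two elements is an involution.
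\end{abstract}

\maketitle

\section{Introduction}

Every finite group occurs as the automorphism group of a finite graph, by a theorem of Frucht~\cite{Frucht}, and of a finite lattice, by a theorem of Birkhoff~\cite{Birkhoff}. The classical constructions use more and more orbits as the group needs more generators, and it is natural to ask whether this can be avoided.

The answer depends on the kind of structure. For graphs, two vertex-orbits suffice for all but three groups (Babai~\cite{Babai1974}). The number of edge-orbits, studied by Babai, Goodman and Lov\'asz~\cite{BGL}, cannot be bounded (Goodman~\cite{Goodman}). For partially ordered sets, four orbits always suffice (Barmak~\cite{Barmak}).

This paper concerns \term{lattices}, that is, partially ordered sets in which any two elements have a meet and a join. A finite lattice $L$ \term{represents} $G$ if $\Aut(L)\cong G$, and $\lambda(G)$ is the least value of $|L/\Aut(L)|$, the number of orbits on elements, over all such $L$. An orbit is \term{regular} if its point stabilizers are trivial.

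Babai~\cite[Conjecture~5.29]{Babai1981} first expected $\lambda$ to be unbounded, and Babai and Goodman~\cite[Conjecture~4.13]{BG} later conjectured the contrary. Their conjecture was recently proved by Du, Lucchini, Morris and Spiga~\cite{DLMS}, who showed that $\lambda(G)\leq 50$, using a lattice with a regular orbit. They observed that $\lambda(C_3)\geq5$, and they left two questions open: what the best universal bound is, and whether it changes if a regular orbit is required. We answer both.

\begin{theorem}\label{thm:main}
Every finite group $G$ is represented by a finite lattice with at most $8$ orbits, one of which is regular. If $G$ is elementary abelian of order $2^n$ with $n\geq85$, then every lattice representing $G$ has at least $8$ orbits. In particular, $\max_G\lambda(G)=8$.
\end{theorem}

We have not tried to optimize the number $85$. Since the least and greatest elements are fixed, the theorem also gives a representing lattice with at most $6|G|+2$ elements.

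The upper bound builds on~\cite{DLMS}. From that paper we take the notion of an admissible set, the induction on the number of generators by means of quadratic forms, and the idea of turning admissible sets and coset partitions into a lattice. The use of four subspaces to rigidify an elementary abelian group goes back to~\cite{BGL}. There are three new ingredients. First, Theorem~\ref{thm:basis} provides one admissible set for an arbitrary finite group, in place of the two sets for a Sylow $2$-subgroup and the two for a subgroup of odd order used in~\cite{DLMS}. Second, a single subgroup serves both as one of the four subspaces and as a labelling of this set. Third, the orbits are told apart by their positions in the lattice and by the orders of the subgroups involved, so that no long chains have to be inserted.

For the lower bound we show that a lattice with at most seven orbits representing an elementary abelian $2$-group is determined by a small configuration of subspaces and vectors, and that this configuration always has a symmetry. Here we use standard arguments from the theory of quiver representations and of the four subspace problem~\cite{Gabriel,GP}.

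\section{Generating sets of minimum size}\label{sec:prelim}

All groups and lattices are finite, and the trivial group counts as an elementary abelian $2$-group. We write $d(G)$ for the least number of generators of $G$. A \term{basis} of $G$ is a generating set of cardinality $d(G)$, and its members are called \term{letters}. When we count the occurrences of a letter in a word, occurrences of its inverse are included.

The following facts are immediate from minimality. The first has been a standard tool since~\cite{Babai1974}; see also~\cite[Lemma~5.8]{DLMS}.

\begin{lemma}\label{lem:basis}
Let $\mathcal X$ be a basis of $G$.
\begin{enumerate}
\item A word in which some letter occurs exactly once is not equal to $1$.
\item Replacing a letter $x$ by $wx^{\pm1}w'$, where $w,w'$ are words in the other letters, gives a basis.
\item A subset $\mathcal Y\subseteq\mathcal X$ is a basis of $H=\langle\mathcal Y\rangle$, and replacing it by any other basis of $H$ gives a basis of $G$. Moreover, $|H|\geq2^{|\mathcal Y|}$.
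\end{enumerate}
\end{lemma}

We also need some published results. Parts (2)--(5) depend on the classification of finite simple groups, and are used only in Lemma~\ref{lem:critical}.

\begin{theorem}\label{thm:cited}
Let $G$ be a finite group.
\begin{enumerate}
\item \textup{(Gasch\"utz~\cite{Gaschutz})} If $N\trianglelefteq G$ and $d\geq d(G)$, then every generating $d$-tuple of $G/N$ lifts to a generating $d$-tuple of $G$.
\item \textup{(Lucchini--Menegazzo~\cite{LM})} If $G$ is noncyclic and has a unique minimal normal subgroup $N$, then $d(G)=\max\{2,d(G/N)\}$.
\item \textup{(Detomi--Lucchini~\cite{DL})} If $G$ has a unique minimal normal subgroup $N$ and $d\geq d(G)$, then at least half of the $d$-tuples that generate $G$ modulo $N$ generate $G$.
\item \textup{(Dalla Volta--Lucchini~\cite{DVL})} If $G$ is almost simple, then $d(G)\leq3$.
\item \textup{(Guralnick--Robinson~\cite{GR})} If the Fitting subgroup of $G$ is trivial, then the number $k(G)$ of conjugacy classes of $G$ is at most $|G|^{1/2}$.
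\end{enumerate}
\end{theorem}

Let $A$ be an elementary abelian $2$-subgroup of $G$. A set $T\subseteq G$ is \term{$A$-admissible} if
\[
(s^{-1}ta)^2\neq1\qquad(\forall s,t\in T,\ s\neq t,\ \forall a\in A).
\]
This property is preserved when $T$ is translated on the left, and when a member of $T$ is multiplied on the right by an element of $A$. For $A=1$ we call $T$ \term{admissible}. As $s^{-1}t$ is conjugate to $ts^{-1}$, this agrees with the definition in~\cite{DLMS}.

\section{Admissible sets in critical groups}\label{sec:critical}

Call a group \term{critical} if it is not an elementary abelian $2$-group but all of its proper quotients are. We show that such a group has a basis that is almost admissible.

\begin{lemma}\label{lem:critical}
Let $J$ be critical, and put $e=d(J)$ and $x_0=1$. Then $J$ has a basis $x_1,\ldots,x_e$ for which one of the following holds:
\begin{enumerate}
\item[(a)] $e=1$ and $\{x_0,x_1\}$ is admissible;
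\item[(b)] $e\geq2$ and $\{x_0,\ldots,x_{e-1}\}$ is admissible;
\item[(c)] $e\geq4$, the set $\{x_{e-1},x_e\}$ is admissible, and $\{x_0,\ldots,x_{e-2},z\}$ is admissible for some $z\in J\setminus\{x_0,\ldots,x_e\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $e=1$, then $J$ is cyclic of order greater than two, and (a) holds. If $e=2$ and $J=\langle x,y\rangle$, then one of $x,y,xy$ has nontrivial square, and (b) holds.

Let $e\geq3$. The subgroup $S$ generated by the squares is nontrivial and lies in every nontrivial normal subgroup, so it is the unique minimal normal subgroup. By Theorem~\ref{thm:cited}(2), $|J/S|=2^e$. If $S$ were abelian of odd order, the Sylow $2$-subgroup of $C_J(S)$ would be normal in $J$ and hence trivial. The abelian group $J/S$ would then act faithfully and irreducibly on $S$ and would be cyclic, which it is not. Two cases remain.

Assume first that $S$ is a $2$-group. Then $J$ is a $2$-group and $S=\Phi(J)$ has order two. The rule $Q(xS)=x^2$ defines a quadratic form on $V=J/S$, whose polar form $b$ is induced by commutation. A nonzero vector in the radical of $b$ has $Q=1$, since otherwise it would lift to a central involution outside $S$. In particular the radical has dimension at most one. It suffices to work in $V$, where a set is the image of an admissible set as soon as $Q=1$ on all its nonzero differences.

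We extend vectors in pairs, as in~\cite[Lemma~3.3]{DLMS}. Choose $v_1,\ldots,v_m\in V$, with $m$ even and as large as possible, such that $Q(v_i)=1$ and $b(v_i,v_l)=1$ for $i\neq l$. Their Gram matrix is invertible, so they form a basis of a nondegenerate subspace $W$, and $V=W\perp W^\perp$. Put $s=v_1+\cdots+v_m$. Then $b(s,v_i)=1$ for every $i$.

Suppose $\dim W^\perp\geq3$, and choose $w,w'\in W^\perp$ with $b(w,w')=1$. The subspace of $W^\perp$ perpendicular to $w$ and $w'$ is nonzero. The form $Q$ does not vanish on it, because it would otherwise lie in the radical. Adding a vector of this subspace with $Q=1$ to $w$ or $w'$ where necessary, we arrange that $Q(w)=Q(w')=Q(s)+1$. Now $s+w$ and $s+w'$ can be appended to the list, a contradiction. Therefore $m\geq e-2$, and so $m\geq2$.

All nonzero differences in $\{0,v_1,\ldots,v_m\}$ have $Q=1$, so (b) holds if $m\geq e-1$. Let $m=e-2$. If $Q(s+w)=1$ for some nonzero $w\in W^\perp$, we append $s+w$ and again obtain (b). Otherwise $Q$ has the constant value $Q(s)$ on the nonzero vectors of the plane $W^\perp$, and this value is $1$ because $Q$ does not vanish on $W^\perp$. Then (c) holds, with $z$ a lift of $s$ and $x_{e-1},x_e$ lifts of a basis of $W^\perp$.

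Assume next that $S\cong\Sigma^m$, with $\Sigma$ nonabelian simple. The group $J/S$ permutes the $m$ factors transitively, so the stabilizer of a factor has order $2^e/m$. This stabilizer embeds in $\Out(\Sigma)$. Indeed, the kernel is normal in the abelian group $J/S$, so it induces inner automorphisms on every factor, and $C_J(S)=1$. Theorem~\ref{thm:cited}(4) therefore gives $m\geq2^{e-3}$. The nonabelian simple groups of order at most $6^4$ are $A_5$, $A_6$ and $\mathrm{PSL}_2(q)$ for $q=7,8,11,13$. These have $|\Out(\Sigma)|\leq4$, so for them $m\geq2^{e-2}$, while $|\Sigma|\geq60>6^2$. In all cases,
\begin{equation}\label{eq:large}
|S|^{1/4}>6^{2^{e-3}}\geq e(e-1).
\end{equation}

Let $I$ be the set of involutions in a coset $Sx\neq S$. If $u,u'\in I$ have product $g\in S$, then $u$ inverts $g$, and at most $|C_S(g)|$ elements of $Sx$ do so. Hence
\[
|I|^2\leq\sum_{g\in S}|C_S(g)|=k(S)|S|,
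\]
and Theorem~\ref{thm:cited}(5) gives $|I|/|S|\leq|S|^{-1/4}$.

Choose $(x_1,\ldots,x_e)$ uniformly among the tuples generating $J$ modulo $S$. Given the images in $J/S$, each element $x_i^{-1}x_l$ with $0\leq i<l\leq e-1$ is uniformly distributed in a coset other than $S$. By \eqref{eq:large}, the probability that one of these $\binom e2$ elements is an involution is less than $1/2$. By Theorem~\ref{thm:cited}(3), the tuple generates $J$ with probability at least $1/2$. So some tuple satisfies (b).
\end{proof}

\section{One admissible set for an arbitrary finite group}\label{sec:one}

The following theorem is the algebraic input for our lattices.

\begin{theorem}\label{thm:basis}
Every finite group $G$ has a basis $\mathcal A\dcup U\dcup T$ such that:
\begin{enumerate}
\item $A_0=\langle\mathcal A\rangle$ is an elementary abelian $2$-group;
\item $U$ consists of involutions centralizing $A_0$, and $|U|\leq\min\{2,|T|\}$;
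\item $T$ is admissible, and $(ta)^2\neq1$ for all $t\in T$ and $a\in A_0$.
\end{enumerate}
\end{theorem}

Call a nonempty set $\Omega\subseteq G$ a \term{frame} over $\mathcal Y\subseteq G$ if
\[
\mathcal Y\dcup\{s^{-1}t:t\in\Omega,\ t\neq s\}
\]
is a basis of $G$ for some $s\in\Omega$. By Lemma~\ref{lem:basis}(2), this then holds for every $s\in\Omega$. A frame remains a frame when it is translated on the left, and when one of its members is multiplied on the right by an element of $\langle\mathcal Y\rangle$. We first prove a statement with two admissible sets, the second of which is very small.

\begin{proposition}\label{prop:frame}
Every finite group $G$ has an elementary abelian $2$-subgroup $A$ and a frame $T_1\dcup T_2$ over a basis of $A$ such that $T_1$ and $T_2$ are $A$-admissible, $|T_2|\leq2$ and $|T_2|<|T_1|$.
\end{proposition}
\begin{proof}
We use induction on $d=d(G)$. For an elementary abelian $2$-group, take $A=G$, $T_1=\{1\}$ and $T_2=\emptyset$. Otherwise $G$ has a critical quotient $G/N$. Let $\bar x_1,\ldots,\bar x_e$ be a basis of $G/N$ as in Lemma~\ref{lem:critical}, and put $\bar x_0=1$. Applying Theorem~\ref{thm:cited}(1) to $(\bar x_1,\ldots,\bar x_e,1,\ldots,1)$, we obtain a basis $x_1,\ldots,x_e,h_1,\ldots,h_{d-e}$ of $G$ with each $x_i$ lifting $\bar x_i$ and each $h_i\in N$.

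The induction hypothesis applies to $H=\langle h_1,\ldots,h_{d-e}\rangle$ and gives $A,T_1,T_2$ inside $H\leq N$. Translating, we may assume that $1\in T_1$. By Lemma~\ref{lem:basis}(3), the set $T_1\cup T_2\cup\{x_1,\ldots,x_e\}$ is a frame of $G$ over a basis of $A$. Note that, since $A\leq N$, a pair of elements whose images in $G/N$ are distinct and form an admissible pair is $A$-admissible.

In case (a) of Lemma~\ref{lem:critical}, use $T_1\cup\{x_1\}$ and $T_2$. In case (b), put $\bar z=\bar x_e\bar x_1$ and
\[
D_1=\{\bar x_0,\ldots,\bar x_{e-1}\},\qquad D_2=\{\bar x_e,\bar z\}.
\]
In case (c), let $\bar z$ be the element given by the lemma and put
\[
D_1=\{\bar x_0,\ldots,\bar x_{e-2},\bar z\},\qquad D_2=\{\bar x_{e-1},\bar x_e\}.
\]
In both cases $D_1,D_2$ are disjoint and admissible, and $1,\bar x_1\in D_1$.

Suppose $T_2=\emptyset$. Let $E_i$ consist of those of $x_1,\ldots,x_e$ that map into $D_i$, and use $T_1\cup E_1$ and $E_2$. Their sizes are at least $2$ and exactly $1$ in case (b), and at least $3$ and exactly $2$ in case (c).

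Suppose $T_2\neq\emptyset$, and choose $w\in T_2$. Let $z\in\langle x_1,\ldots,x_e\rangle$ lift $\bar z$, and let $E_i$ consist of those of $x_1,\ldots,x_e,zw$ that map into $D_i$. Put
\[
T_1^*=T_1\cup E_1\cup x_1w^{-1}T_2,\qquad T_2^*=E_2.
\]
The union is a frame by Lemma~\ref{lem:basis}(2): the second member $w'$ of $T_2$, if there is one, has been replaced by $x_1w^{-1}w'$, and then $w$ has been replaced by $zw$. Each $T_i^*$ maps onto $D_i$. Two distinct members with the same image lie both in $T_1$ or both in $x_1w^{-1}T_2$. Hence $T_1^*$ and $T_2^*$ are $A$-admissible. Finally, $|T_1^*|>|T_1|\geq2=|T_2^*|$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:basis}$]
Take $A,T_1,T_2$ from Proposition~\ref{prop:frame}. For $y\in T_2$ and $t\in T_1$, put
\[
I(y,t)=\{a\in A:(y^{-1}ta)^2=1\}.
\]
If $a\in I(y,t)$, then $u=y^{-1}ta$ is an involution and $I(y,t)=aC_A(u)$. In this situation we may \term{exchange} $y$ for $u$: we delete $y$ from the frame and adjoin $u$ to the set over which the frame is taken. By Lemma~\ref{lem:basis}(2), we still have a frame.

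First exchange every $y\in T_2$ such that $I(y,t)=A$ for some $t$, obtaining involutions that centralize $A$. For the remaining $y$, each $I(y,t)$ is empty or a coset of a proper subgroup. It may happen that two elements $y,y'$ remain and that $I(y,t_0)\cup I(y',t_0)=A$ for some $t_0\in T_1$. We call this the exceptional case. The two sets are then the cosets of a subgroup $A_1$ of index two, and we exchange $y'$ for an involution centralizing $A_1$. Outside the exceptional case, choose $t_0\in T_1$ arbitrarily. Let $T_2'$ be the set of members of $T_2$ that have not been exchanged.

For each $t\in T_1$, there is now an element $a_t\in A$ outside $\bigcup_{y\in T_2'}I(y,t)$. Replace every $t\in T_1$, including $t_0$, by $ta_t$. This keeps $T_1$ $A$-admissible and translates the sets $I(y,t)$ with $y\in T_2'$ so that none of them contains $1$. Thus $T_1\cup T_2'$ is admissible.

For $y\in T_2'$, choose a subgroup $A_y$ of index at most two in $A$ that is disjoint from $I(y,t_0)$. In the exceptional case take $A_y=A_1$. Let $A_0$ be the intersection of $A$ with these subgroups, and let $\mathcal A$ be a basis of $A_0$. Let $U$ consist of the involutions obtained by exchange, together with a basis of a complement to $A_0$ in $A$. Finally, put
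\[
T=t_0^{-1}(T_1\cup T_2')\setminus\{1\}.
\]
Then $\mathcal A\dcup U\dcup T$ is a basis satisfying (1) and (3). The members of $U$ centralize $A_0$, and $|U|\leq|T_2|\leq|T_1|-1\leq|T|$. Since $|T_2|\leq2$, condition (2) holds too.
\end{proof}

\section{Recognizing the regular group}\label{sec:rigid}

Let $R(G)$ be the group of right translations of $G$, and suppose $R(G)\leq F\leq\Sym(G)$. Write $\Gamma$ for the set of points fixed by the stabilizer $F_1$. A subgroup $H\leq G$ is \term{visible} if $f(Hg)=Hf(g)$ for all $f\in F$ and $g\in G$. In that case $F_1$ stabilizes $H\gamma$ for every $\gamma\in\Gamma$. The next lemma is well known; see \cite[Proposition~3.6]{BGL} and \cite[Section~5]{DLMS}.

\begin{lemma}\label{lem:visible}
\begin{enumerate}
\item We have $f(\gamma x)=\gamma f(x)$ for all $f\in F$, $\gamma\in\Gamma$ and $x\in G$. Consequently $\Gamma$ is a subgroup, and $F=R(G)$ if $\Gamma$ contains a generating set.
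\item Intersections and joins of visible subgroups are visible.
\end{enumerate}
\end{lemma}
\begin{proof}
The permutation $y\mapsto f(yx)f(x)^{-1}$ lies in $F_1$, and so fixes $\gamma$. This gives (1). For (2), the coset partitions of $H\cap H'$ and $\langle H,H'\rangle$ are the meet and the join of those of $H$ and $H'$.
\end{proof}

We use three configurations of subspaces. Let $j\geq1$, and let $V$ be an $\F_2$-vector space with basis $x_\epsilon,\ldots,x_j,b_1,\ldots,b_j$. Put
\[
X=\langle x_i\rangle,\qquad B=\langle b_i\rangle,\qquad
C=\langle x_{i-1}+b_i\rangle,\qquad Y=\langle x_i+b_{i-\delta}\rangle,
\]
where in each case $i$ runs over all values for which the vectors are defined. The parameters and dimensions are as follows. In type III we require $j\geq2$.
\[
\begin{array}{c|cc|ccccc}
\text{type}&\epsilon&\delta&V&X&B&C&Y\\ \hline
\mathrm{I}&0&0&2j+1&j+1&j&j&j\\
\mathrm{II}&1&1&2j&j&j&j-1&j-1\\
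\mathrm{III}&0&1&2j+1&j+1&j&j&j-1
\end{array}
\]
Type I is the configuration of \cite[Lemma~5.6]{DLMS}, which derives from~\cite{BGL}.

\begin{lemma}\label{lem:four}
The subspaces $X,B,C,Y$ intersect pairwise trivially. Suppose that $R(V)\leq F\leq\Sym(V)$, that these four subspaces are visible and, in type III, that $\langle b_2\rangle$ is visible too. Then $F=R(V)$.
\end{lemma}
\begin{proof}
Regard the generators of $C$ and $Y$ as the edges of a graph on the basis. Each of the two families is a matching between the $x_i$ and the $b_i$. The graph is a single path in type I, and a disjoint union of two paths in types II and III. This proves the first assertion.

Let $V_i$ be spanned by the basis vectors with subscript at most $i$. Suppose that $V_i$ is visible and $i>\delta$. Then so is
\[
V'=(B\cap V_i)+(C\cap V_i)=V_{i-1}+\langle b_i\rangle,
\]
and hence so is
\[
V_{i-1}=
\begin{cases}
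(X\cap V')+(Y\cap V')&\text{if }\delta=0,\\
V'\cap\bigl((X\cap V_i)+(Y\cap V_i)\bigr)&\text{if }\delta=1.
\end{cases}
\]
Thus $V_\delta$ is visible. A visible subspace of order two lies in $\Gamma$. Intersecting $V_\delta$ with $X$ and $B$, we find $x_0\in\Gamma$ in type I, $x_1,b_1\in\Gamma$ in type II, and $b_1,b_2\in\Gamma$ in type III. So $\Gamma$ meets each path.

If one end of an edge lies in $\Gamma$, so does the other. For example, $B\cap(x_{i-1}+C)=\{b_i\}$ and $X\cap(b_i+C)=\{x_{i-1}\}$. Hence $\Gamma$ contains the whole basis.
\end{proof}

We now explain how one subgroup can label an arbitrarily large set. Let $\mathcal K\dcup\mathcal F$ be a basis of $G$, put $K=\langle\mathcal K\rangle$, and call the members of $\mathcal F$ \term{free letters}. An element has \term{support} $\mathcal E\subseteq\mathcal F$ if it can be written as a word in which each letter of $\mathcal E$ occurs exactly once and no other free letter occurs. By Lemma~\ref{lem:basis}(1), the support is unique when it exists, and for elements $x,y,g$ that have supports,
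\begin{equation}\label{eq:support}
y\in Kgx\quad\Longrightarrow\quad\text{no free letter lies in exactly one of the three supports.}
\end{equation}
In particular, elements with different supports lie in different right cosets of $K$.

Let $\sigma,\tau$ be distinct free letters. Disjoint triples $(p_i,p_i',p_i'')$, for $1\leq i\leq c$, are \term{linked} if the $p_i$ are free letters other than $\sigma,\tau$ and, with $p_0=\tau$,
\begin{equation}\label{eq:linked}
p_i'(p_{i-1}p_i)^{-1}\in\mathcal K,\qquad p_i''(\sigma p_i)^{-1}\in\mathcal K.
\end{equation}
The supports of $p_i,p_i',p_i''$ are then $\{p_i\}$, $\{p_{i-1},p_i\}$ and $\{\sigma,p_i\}$.

\begin{lemma}\label{lem:triples}
Suppose that $K$ is visible and that $\sigma,\tau\in\Gamma$. Let $T$ be an $F_1$-invariant set containing the linked triples, and suppose that every other member of $T$ lies in $\Gamma$ or is a free letter. Then the triples lie in $\Gamma$.
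\end{lemma}
\begin{proof}
Assume that the triples before the $i$th lie in $\Gamma$, so that $p_{i-1}\in\Gamma$. Let $T'$ consist of the triples with index at least $i$, together with those members of $T\setminus\Gamma$ that belong to no triple. This set is $F_1$-invariant. By Lemma~\ref{lem:visible}(1), the relations $y\in Kp_{i-1}x$ and $y\in K\sigma x$ are also $F_1$-invariant.

Suppose $y\in Kp_{i-1}x$ for distinct $x,y\in T'$. By \eqref{eq:support}, one of them has $p_{i-1}$ in its support, and so equals $p_i'$. The other must then have support $\{p_i\}$, and so equals $p_i$. As $p_i'\in Kp_{i-1}p_i$, the set $\{p_i,p_i'\}$ is $F_1$-invariant.

The coset $K\sigma p_i$ meets $T'$ exactly in $p_i''$. The coset $K\sigma p_i'$ does not meet $T'$, since no member of $T'$ has all of $\sigma,p_{i-1},p_i$ in its support. Therefore $F_1$ fixes $p_i$, $p_i'$ and $p_i''$.
\end{proof}

\section{Lattices with at most eight orbits}\label{sec:lattice}

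We write $\widehat0,\widehat1$ for the least and greatest elements of a lattice, and $x\lessdot y$ if $y$ covers $x$. The \term{height} of $x$ is the greatest length of a chain from $\widehat0$ to $x$. Recall that a finite poset with a greatest element is a lattice if every pair has a meet.

Until Proposition~\ref{prop:elementary}, we fix a basis $\mathcal A\dcup U\dcup T$ as in Theorem~\ref{thm:basis} and assume that
\[
T=\{t_1,\ldots,t_k\},\qquad k\geq1.
\]
Put $r=|\mathcal A|+|U|$. Given a subgroup $B\leq A_0$, put $S=B\cup T$.

\begin{lemma}\label{lem:lines}
Let $1\neq c\in G$. Then $S\cap Sc=B$ if $c\in B$, and $|S\cap Sc|\leq1$ otherwise.
\end{lemma}
\begin{proof}
Suppose $x=x'c$ and $y=y'c$, with $x,y,x',y'\in S$ and $x\neq y$. It suffices to show that all four elements lie in $B$. We have $xy^{-1}=x'y'^{-1}$, where $x\neq x'$ and $y\neq y'$. By Lemma~\ref{lem:basis}(1), no $t_i$ appears exactly once among the four elements. If some $t_i$ appears, we may therefore assume by symmetry that $x=y'=t_i$.

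If $y=t_l$, then $x'=t_l$, and $(t_it_l^{-1})^2=1$, contrary to admissibility. Hence $y\in B$, and likewise $x'\in B$. The equation now gives $(t_iy)^2=x'y$, which is a nonidentity element of $A_0$ by Theorem~\ref{thm:basis}(3). By Lemma~\ref{lem:basis}, some basis of $G$ contains both $t_iy$ and $x'y$. This is impossible, as the second is the square of the first.
\end{proof}

Choose an integer $j$ with $1\leq j\leq k$, and put
\[
S_0=B,\qquad S_i=B\cup\{t_1,\ldots,t_i\}\quad(1\leq i<j),\qquad S_j=S.
\]
Choose also an element $z\in S$, at most two \term{upper subgroups}, and at most one \term{lower subgroup} $Z$, subject to the following conditions.
\begin{enumerate}
\item[(U)] Each upper subgroup $H$ satisfies $H\cap SS^{-1}=1$. If there are two, they have different orders and intersect trivially.
\item[(L)] $Z\cap zS^{-1}Sz^{-1}=1$.
\end{enumerate}
Let $L$ consist of $\widehat0$, $\widehat1$ and the following pairwise disjoint families:
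\begin{itemize}
\item the \term{points} $g\in G$;
\item the \term{marks} $[Bg]$, one for each right coset of $B$;
\item the \term{lines} $\ell_i(g)$, for $1\leq i\leq j$ and $g\in G$;
\item elements $[Hg]$, one for each right coset of each upper or lower subgroup $H$.
\end{itemize}
Apart from the comparisons with $\widehat0$ and $\widehat1$, the order is given by
\begin{gather*}
[Bg]<\ell_1(g)<\cdots<\ell_j(g),\qquad [Zzg]<\ell_j(g),\\
x<[Bg]\ \ (x\in Bg),\qquad x<\ell_i(g)\ \ (x\in S_ig),\qquad x<[Hg]\ \ (x\in Hg,\ H\text{ upper}).
\end{gather*}

\begin{proposition}\label{prop:construction}
The poset $L$ is a lattice. Its automorphism group acts faithfully on the points, inducing a group $F\geq R(G)$ with the following properties.
\begin{enumerate}
\item The subgroup $B$ and the upper subgroups are visible.
\item For each $f\in F$, there is a permutation $f'$ of $G$ such that $f(S_ig)=S_if'(g)$ for $0\leq i\leq j$ and $g\in G$. In particular, $f(Tg)=Tf'(g)$.
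\item If $f(zg)=zf'(g)$ for all $f\in F$ and $g\in G$, then $Z$ is visible.
\end{enumerate}
If $F=R(G)$, then the points form a regular orbit and $L$ has $4+j+h$ orbits, where $h$ is the total number of upper and lower subgroups.
\end{proposition}
\begin{proof}
It suffices to find the meet of two incomparable elements that are not atoms. Suppose one of them is $[Hg]$ with $H$ upper. Then their common lower bounds other than $\widehat0$ are points, and by (U) there is at most one.

Otherwise they are marks or lines, with distinct parameters $g,g'$. By (L), they cannot have both a common point and a common element $[Zx]$ below them, and they have at most one common element of the latter kind. If $Bg=Bg'$, Lemma~\ref{lem:lines} shows that their meet is $[Bg]$. If $Bg\neq Bg'$, the same lemma shows that they have at most one common lower bound other than $\widehat0$. So $L$ is a lattice, and right translations clearly act on it.

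Every family can be recognized from the order. The marks are the elements of height two that are not coatoms. The points are the atoms below marks, and the other atoms are the elements $[Zg]$. The lines $\ell_i(g)$ are the elements of height $i+2$ other than $\widehat1$. The remaining elements are the $[Hg]$ with $H$ upper, and such an element covers $|H|$ points, which determines $H$.

Thus an automorphism induces a permutation $f$ of the points, and (1) holds. It sends $\ell_j(g)$ to $\ell_j(f'(g))$ for some permutation $f'$. As $\ell_j(g)$ lies above exactly one mark and exactly one line of each height, (2) follows. By Lemma~\ref{lem:lines}, the set $Sg$ determines $g$. Hence $f$ determines $f'$, and with it the whole automorphism. Two lines $\ell_j(g),\ell_j(g')$ lie above the same element $[Zx]$ exactly when $Zzg=Zzg'$, which gives (3). Finally, $R(G)$ is transitive on each family, and this gives the number of orbits.
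\end{proof}

\begin{proposition}\label{prop:small}
If $r\leq2$, then $G$ is represented by a lattice with at most eight orbits, one of them regular.
\end{proposition}
\begin{proof}
Write $\mathcal A\cup U=\{u_1,\ldots,u_r\}$. Take $B=1$, $z=1$ and $j=\min\{k,3-r\}$. If $r\geq1$, take $\langle u_1\rangle$ as the lower subgroup. If $r=2$, take $\langle u_2\rangle$ as an upper subgroup. These satisfy (U) and (L) by Lemma~\ref{lem:basis}(1).

If $j<k$, we add an upper subgroup $K$. In this case the list $u_1,\ldots,u_r,t_1,\ldots,t_{j-1}$ has exactly two terms; call them $\sigma,\tau$. Split $t_j,\ldots,t_k$ into triples $(p_i,p_i',p_i'')$ and a remainder of at most two elements. Replace the letters $p_i',p_i''$ by the elements in \eqref{eq:linked}. If the remainder consists of two elements $y,y'$, replace $y$ by $y(\sigma\tau)^{-1}$ and, when $r=2$, replace also $y'$ by $y'\sigma^{-1}$. Let $\mathcal K$ be the set of new letters and $\mathcal F$ the set of unchanged ones, and put $K=\langle\mathcal K\rangle$.

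The members of $S$ have distinct supports, so $K\cap SS^{-1}=1$. If $r=2$, then $u_2$ is free and $|\mathcal K|\geq2$, so $K\cap\langle u_2\rangle=1$ and $|K|\geq4$. Thus (U) holds.

Since $B=1$, we have $f'=f$ in Proposition~\ref{prop:construction}. Hence all the upper and lower subgroups are visible, and $F_1$ stabilizes $T$ and each $S_i$. It follows that $u_1,\ldots,u_r,t_1,\ldots,t_{j-1}\in\Gamma$.

Suppose $j<k$. If $y$ was replaced, it is the only member of $T$ in $K\sigma\tau$, so $y\in\Gamma$. The same holds for $y'$ and $K\sigma$. Lemma~\ref{lem:triples} now shows that the triples lie in $\Gamma$.

Whether or not $j<k$, we have shown that $F_1$ fixes all but at most one member of $T$, so it fixes them all. Thus $F=R(G)$, and the number of orbits is at most $4+(3-r)+(r+1)=8$.
\end{proof}

\begin{proposition}\label{prop:large}
If $r\geq3$, then $G$ is represented by a lattice with eight orbits, one of them regular.
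\end{proposition}
\begin{proof}
Moving letters from $\mathcal A$ to $U$ preserves the conclusions of Theorem~\ref{thm:basis} as long as $|U|\leq\min\{2,k\}$. We may therefore assume that $U=\{u\}$ if $k=1$, and $U=\{u,v\}$ if $k\geq2$. The group $A=A_0\times\langle u\rangle$ is elementary abelian of rank at least two.

Let $X,B,C,Y\leq A$ be a configuration of type I or II, according to the parity of this rank. Then
\begin{equation}\label{eq:dimensions}
A=XB,\qquad |X|=2|C|=2|Y|,\qquad |A:BC|=|A:BY|=2,\qquad |A:C|\geq4.
\end{equation}
Applying an automorphism of $A$, we arrange that $BY=A_0$.

We first define a subgroup $K$. Choose $\sigma\in A\setminus BC$. Take as basis of $A$ a basis of $C$ together with a set $\mathcal F_A$ that contains $\sigma$, and let $\tau$ be a second member of $\mathcal F_A$. If $k\geq2$, split $t_2,\ldots,t_k$ into triples $(p_i,p_i',p_i'')$ and a remainder of at most two elements. Do this so that $t_k$ lies in the remainder or, if the remainder is empty, is one of the $p_i$. Now replace
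\begin{itemize}
\item the letter $t_1$ by $t_1\sigma^{-1}$;
\item the letters $p_i',p_i''$ by the elements in \eqref{eq:linked};
\item the letter $v$ by $vt_k^{-1}$, if $k\geq2$.
\end{itemize}
Let $\mathcal K$ consist of the new letters and the basis of $C$, and put $K=\langle\mathcal K\rangle$. The free letters are the members of $\mathcal F_A$, the $p_i$ and the members of the remainder.

Every element of $A$ has a support contained in $\mathcal F_A$, and two such elements have the same support exactly when they are congruent modulo $C$. In particular $K\cap A=C$. The support of $t_1$ is $\{\sigma\}$, which is not the support of any element of $B$. The elements $t_2,\ldots,t_k$ have distinct supports, none of them contained in $\mathcal F_A$. Hence $K\cap SS^{-1}=1$.

Take $j=1$, $z=t_1$ and the following subgroups.
\[
\begin{array}{c|c|c}
&\text{upper subgroups}&\text{lower subgroup }Z\\ \hline
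k=1&K,\ Y&X\\
k\geq2&K,\ X&Y\langle v\rangle
\end{array}
\]
Each of $X,Y$ meets $K$ and $B$ trivially, and so meets $SS^{-1}$ trivially by Lemma~\ref{lem:basis}(1). By Lemma~\ref{lem:basis}(3) and \eqref{eq:dimensions}, we have $|K|\geq2|C|>|Y|$ if $k=1$, and $|K|\geq4|C|>|X|$ if $k\geq2$. This proves (U).

For (L), note that $BZ=B\times Z$ is equal to $A$ or to $A_0\langle v\rangle$. Hence some basis of $G$ contains $T$, a basis of $B$ and a basis of $Z$. Let $x,y\in S$ be distinct. After cancellation, $t_1x^{-1}yt_1^{-1}$ is a word in which some letter from $T$ or from the basis of $B$ occurs exactly once. Therefore it does not lie in $Z$, and (L) holds.

Let $F$ be the group given by Proposition~\ref{prop:construction}. We claim that
\begin{equation}\label{eq:anchor}
f(t_1g)=t_1f'(g)\qquad(\forall f\in F,\ \forall g\in G).
\end{equation}
For $k=1$, this is the equation $f(Tg)=Tf'(g)$. For $k\geq2$, the subgroup $M=\langle K,X,B\rangle$ is visible and is generated by $\mathcal K\cup\mathcal F_A$. The supports and Lemma~\ref{lem:basis}(1) give $T\cap M=\{t_1\}$. Since $B\leq M$ and $f(Bg)=Bf'(g)$, we have $f(Mg)=Mf'(g)$. Intersecting with $f(Tg)=Tf'(g)$ proves \eqref{eq:anchor}.

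Thus $Z$ is visible. For $k\geq2$, every element of $vY$ has $t_k$ in its support. It follows that $Z\cap M=Y$ and $Z\cap K=1$. So in both cases $X,B,Y$ are visible, and hence so are $A=XB$ and $C=K\cap A$. Applying Lemma~\ref{lem:four} to the restrictions to $A$, we obtain $A\subseteq\Gamma$.

Let $f\in F_1$. As $f(B)=B$, the element $b=f'(1)$ lies in $B$, and $f(t_1)=t_1b$. The coset $K\sigma$ contains $t_1$ and is $F_1$-invariant, so $K\sigma b=K\sigma$. Since $\sigma$ commutes with $b$, this forces $b\in K\cap B=1$. Therefore $t_1\in\Gamma$, and $T$ is $F_1$-invariant. If $k=1$, we have shown that $\Gamma$ contains a basis.

Let $k\geq2$. By Lemma~\ref{lem:triples}, the triples lie in $\Gamma$. Suppose the remainder consists of two elements $y,t_k$. The coset $Kt_k$ contains $v\in Z$. The coset $Ky$ does not meet $Z$, since no element of $Z$ has $y$ in its support. So $F_1$ cannot interchange $y$ and $t_k$. In every case, then, $T\subseteq\Gamma$. Finally, $Z\cap Kt_k=\{v\}$, so $v\in\Gamma$.

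Hence $F=R(G)$ for all $k$, and the lattice has $4+1+3=8$ orbits.
\end{proof}

If $T$ is empty in Theorem~\ref{thm:basis}, then so is $U$, and $G=A_0$. This case needs a different construction.

\begin{proposition}\label{prop:elementary}
Every elementary abelian $2$-group $V$ is represented by a lattice with at most eight orbits, one of them regular.
\end{proposition}
\begin{proof}
For $V=0$, use a single element. Otherwise, consider a rooted tree, ordered with the root at the bottom, and subspaces $H_\nu\leq V$ attached to its vertices. Assume that the root carries $0$ and that $H_\nu\cap H_\mu=H_{\nu\wedge\mu}$. Let $L$ consist of $\widehat0,\widehat1$ and the pairs $(\nu,D)$, where $D$ is a coset of $H_\nu$. Order the pairs by $(\nu,D)\leq(\mu,D')$ if $\nu\leq\mu$ and $D\subseteq D'$. The meet of two pairs is $(\nu\wedge\mu,D\cap D')$ or $\widehat0$, so $L$ is a lattice.

The order of $H_\nu$ is the number of atoms below $(\nu,D)$, and $\nu$ is a leaf exactly when $(\nu,D)$ is a coatom. Suppose that these two invariants distinguish any two children of the same vertex. By induction on height, every automorphism then preserves first coordinates. So $\Aut(L)$ is the group of permutations of $V$ that preserve the coset partitions of all the $H_\nu$.

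Put $n=\dim V$. For $n=1$, use the root alone. In the other cases we list the children of the root, writing $H(H',H'')$ for a vertex that carries $H$ and whose children carry $H',H''$.
\[
\begin{array}{l|l|l}
n\text{ even}&X,\ \ Y,\ \ 0\,(B,C)&\text{type II}\\[2pt]
n\geq5\text{ odd}&X,\ \ C,\ \ Y,\ \ \langle b_2\rangle\,(B)&\text{type III}\\[2pt]
n=3&\langle e_1\rangle,\ \ \langle e_2\rangle\,(\langle e_2\rangle),\ \ 0\,(\langle e_3\rangle)&e_1,e_2,e_3\text{ a basis}
\end{array}
\]
Each of these trees has six vertices and satisfies our assumptions. By Lemmas~\ref{lem:visible} and~\ref{lem:four}, $\Aut(L)=R(V)$. There are eight orbits, and the atoms form a regular one.
\end{proof}

\section{Seven orbits do not suffice}\label{sec:lower}

Throughout this section, $V$ is a nonzero finite-dimensional $\F_2$-vector space.

\begin{lemma}\label{lem:units}
Let $E$ be a subalgebra of $\operatorname{End}(V)$ that contains the identity and has no other unit. Then $E$ is a direct product of at most $\dim V$ copies of $\F_2$.
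\end{lemma}
\begin{proof}
The Jacobson radical is zero, since its translate by $1$ consists of units. So $E$ is a product of matrix algebras over finite fields, each with trivial unit group. Every factor is therefore $\F_2$, and the factors give nonzero orthogonal idempotents on $V$.
\end{proof}

\begin{lemma}\label{lem:symmetry}
Let $H_1,\ldots,H_4$ be distinct subspaces of $V$ that intersect pairwise trivially. Then some nonidentity element of $\mathrm{GL}(V)$ permutes them.
\end{lemma}
\begin{proof}
By a system we mean a space with four indexed subspaces, and morphisms of systems are the linear maps that respect them. We may assume that the endomorphism algebra of the given system has no unit other than $1$. By Lemma~\ref{lem:units}, the system is a direct sum of nonzero systems $V_a$, with $\operatorname{End}(V_a)=\F_2$ and $\operatorname{Hom}(V_a,V_b)=0$ for $a\neq b$.

Put $n_a=\dim V_a$ and $d_{a,i}=\dim(H_i\cap V_a)$. Let $\delta_a\in\mathbb Z^4$ have coordinates $n_a-2d_{a,i}$, and let $s_a$ be their sum. Counting linear conditions gives
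\begin{equation}\label{eq:euler}
\dim\operatorname{Hom}(V_a,V_b)\geq n_an_b-\sum_{i=1}^4d_{a,i}(n_b-d_{b,i})
=\tfrac14\bigl(\delta_a\cdot\delta_b+n_bs_a-n_as_b\bigr).
\end{equation}
Taking $a=b$, we find $\delta_a\cdot\delta_a\leq4$. The coordinates of $\delta_a$ have the same parity, and any two have nonnegative sum because the subspaces intersect trivially.

Suppose $\delta_a=0$. Then the four subspaces of $V_a$ are pairwise complementary. We may write $V_a=W\oplus W$ so that they are the two summands, the diagonal, and the graph of some $\theta\in\mathrm{GL}(W)$ with $\theta\neq1$. But then $\theta\oplus\theta$ is a nontrivial automorphism of $V_a$, which is impossible. Hence $\delta_a\cdot\delta_a=4$, and $\delta_a$ is one of
\[
\mathbf1,\qquad\mathbf1-2\mathbf e_i,\qquad2\mathbf e_i\qquad(1\leq i\leq4),
\]
where $\mathbf1=(1,1,1,1)$ and the $\mathbf e_i$ are the unit vectors.

We claim that a system with endomorphism algebra $\F_2$ and $\delta_a\cdot\delta_a=4$ is determined up to isomorphism by $(n_a,\delta_a)$. Over $\overline{\F}_2$, the systems with these dimensions form a product of Grassmannians, which is irreducible of dimension $\sum_id_{a,i}(n_a-d_{a,i})=n_a^2-1$. Homomorphism spaces commute with extension of scalars, so the stabilizer of our system in $\mathrm{GL}_{n_a}$ consists of the scalars. Its orbit is therefore open and dense. Thus any two such systems become isomorphic over $\overline{\F}_2$. The space of homomorphisms between them is then one-dimensional, and its nonzero element over $\F_2$ is an isomorphism. This proves the claim.

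For $a\neq b$, applying \eqref{eq:euler} in both directions gives $\delta_a\cdot\delta_b\leq-|n_bs_a-n_as_b|$. Computing the inner products of the nine possible vectors leaves the following cases:
\begin{itemize}
\item there is only one summand;
\item there are two summands, with vectors $\mathbf1-2\mathbf e_i$ and $2\mathbf e_i$ for the same $i$;
\item all the $n_a$ are equal, and the $\delta_a$ are distinct and either all of the form $\mathbf1-2\mathbf e_i$ or all of the form $2\mathbf e_i$.
\end{itemize}
In each case, some transposition $\pi$ of $\{1,2,3,4\}$ preserves the set of pairs $(n_a,\delta_a)$. By the claim, renumbering the subspaces by $\pi$ gives an isomorphic system. So some $\alpha\in\mathrm{GL}(V)$ satisfies $\alpha(H_i)=H_{\pi(i)}$ for all $i$, and $\alpha\neq1$ because the $H_i$ are distinct.
\end{proof}

\begin{proposition}\label{prop:lower}
If $n=\dim V\geq85$, then $\lambda(V)\geq8$.
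\end{proposition}
\begin{proof}
Suppose that $\Aut(L)=V$ and that $L$ has at most seven orbits. We write the action as $x\mapsto x+g$. There are at most five orbits $O_i$ other than $\{\widehat0\}$ and $\{\widehat1\}$. All elements of $O_i$ have the same stabilizer $H_i$, and $\bigcap_iH_i=0$. A translation that moves one element of $O_i$ moves all of them. Hence, if two distinct elements of $O_i$ have the same upper covers and the same lower covers, then $|O_i|=2$, because their transposition is an automorphism.

We first describe the covering relation. Let $x\in O_i$ and $y\in O_l$ satisfy $x\lessdot y$, and suppose that also $x+a\lessdot y$. Since $2a=0$, both $x$ and $x+a$ are covered by both $y$ and $y+a$. In a lattice, this forces $a\in H_i\cup H_l$. There are two consequences. First, $(x+a,y)$ lies in the orbit of $(x,y)$, so the covering pairs from $O_i$ to $O_l$ form a single orbit. Second, every $a\in H_i+H_l$ satisfies $x+a\lessdot y$, so $H_i+H_l=H_i\cup H_l$. Thus $H_i$ and $H_l$ are comparable.

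Let $\Delta$ be the directed graph with an arc $i\to l$ whenever such a covering pair exists. Height is constant on orbits, so $\Delta$ has no loops and no pairs of opposite arcs. Choose $x_i\in O_i$. For each arc there is a vector $g_{il}$ such that the corresponding covers are exactly
\begin{equation}\label{eq:covers}
x_i+g\lessdot x_l+g_{il}+g\qquad(g\in V).
\end{equation}
We choose the $x_i$ so that $g_{il}=0$ on a spanning forest of $\Delta$. As $\Delta$ has at most five vertices, the number of nonzero $g_{il}$ plus the number of isolated vertices is at most six. If $i$ is isolated, then $|O_i|\leq2$ by the first paragraph, so $H_i$ has codimension at most one.

Assume first that no four of the subspaces $H_i$ at nonisolated vertices are pairwise incomparable. By Dilworth's theorem, these subspaces split into at most three chains. Let $E$ be the algebra of endomorphisms of $V$ that preserve every $H_i$ and every $\langle g_{il}\rangle$. A chain of $c$ subspaces, with successive quotients of dimensions $m_0,\ldots,m_c$, imposes
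\[
\frac12\Bigl(n^2-\sum_{a=0}^cm_a^2\Bigr)\leq\frac{c}{c+1}\cdot\frac{n^2}{2}
\]
linear conditions. Three chains with at most five members in total therefore impose at most $(\frac23+\frac23+\frac12)\frac{n^2}{2}=\frac{11}{12}n^2$ conditions. Each isolated vertex and each nonzero $g_{il}$ imposes at most $n$ more. Hence
\[
\dim E\geq\frac{n^2}{12}-6n>n.
\]
By Lemma~\ref{lem:units}, $E$ has a unit $\alpha\neq1$, which necessarily fixes every $g_{il}$. By \eqref{eq:covers}, the map $x_i+g\mapsto x_i+\alpha(g)$ defines an automorphism of $L$. It conjugates translation by $g$ to translation by $\alpha(g)$. This is impossible, since $\Aut(L)$ is abelian.

Assume next that $H_1,\ldots,H_4$ are pairwise incomparable and belong to nonisolated vertices. There are no arcs among these vertices, so $\Delta$ is a star centred at a fifth vertex $0$, and all the $g_{il}$ are zero. The subspace $H_0$ is comparable with each of the other four. Hence it properly contains all of them or is properly contained in all of them.

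In the first case, for $1\leq i\leq4$ and $h\in H_0\setminus H_i$, the elements $x_i$ and $x_i+h$ have the same upper and lower covers. So $|O_i|=2$ for these four values of $i$, and $n\leq4$, a contradiction. Thus we are in the second case, and $H_0=\bigcap_iH_i=0$.

We claim that the four arcs have the same direction. Otherwise we may suppose that $x_1\lessdot x_0\lessdot x_2$. Choose $h\in H_1\setminus H_2$ and $h'\in H_2\setminus H_1$. Both $x_1$ and $x_1+h'$ lie below both $x_2$ and $x_2+h$. Therefore $w=x_1\vee(x_1+h')$ satisfies $x_1<w<x_2$. Every element of $O_1\cup\cdots\cup O_4$ is an atom or a coatom, so $w\in O_0$. But $w+h'=w$, contrary to $H_0=0$.

Passing to the dual lattice if necessary, we may now assume that $x_0\lessdot x_i$ for $1\leq i\leq4$. If $0\neq h\in H_i\cap H_l$ with $1\leq i<l\leq4$, then $x_0$ and $x_0+h$ are both covered by $x_i$ and by $x_l$, which is impossible. So Lemma~\ref{lem:symmetry} applies, and gives $\alpha\neq1$ in $\mathrm{GL}(V)$ and a permutation $\pi$ with $\alpha(H_i)=H_{\pi(i)}$. Put $\pi(0)=0$. The map $x_i+g\mapsto x_{\pi(i)}+\alpha(g)$ defines a nonidentity automorphism of $L$ that fixes $x_0$. This contradicts $H_0=0$.
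\end{proof}

\section{Proof of the main theorem}\label{sec:conclusion}

\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
Choose a basis $\mathcal A\dcup U\dcup T$ of $G$ as in Theorem~\ref{thm:basis}. If $T$ is empty, then $G$ is an elementary abelian $2$-group and Proposition~\ref{prop:elementary} applies. Otherwise Proposition~\ref{prop:small} or Proposition~\ref{prop:large} applies. In each case we obtain a lattice representing $G$ with at most eight orbits, one of them regular. The lower bound is Proposition~\ref{prop:lower}, which makes no assumption about regular orbits.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Babai1974}
L.~Babai, \textit{On the minimum order of graphs with given group}, Canad. Math. Bull. \textbf{17} (1974), 467--470.

\bibitem{Babai1981}
L.~Babai, \textit{On the abstract group of automorphisms}, in Combinatorics (Swansea, 1981), London Math. Soc. Lecture Note Ser. \textbf{52}, Cambridge Univ. Press, 1981, 1--40.

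\bibitem{BG}
L.~Babai, A.~J.~Goodman, \textit{Subdirectly reducible groups and edge-minimal graphs with given automorphism group}, J. London Math. Soc. (2) \textbf{47} (1993), 417--432.

\bibitem{BGL}
L.~Babai, A.~J.~Goodman, L.~Lov\'asz, \textit{Graphs with given automorphism group and few edge orbits}, European J. Combin. \textbf{12} (1991), 185--203.

\bibitem{Barmak}
J.~A.~Barmak, \textit{Automorphism groups of finite posets II}, arXiv:2008.04997 (2020).

\bibitem{Birkhoff}
G.~Birkhoff, \textit{Sobre los grupos de automorfismos}, Rev. Un. Mat. Argentina \textbf{11} (1946), 155--157.

\bibitem{DVL}
F.~Dalla Volta, A.~Lucchini, \textit{Generation of almost simple groups}, J. Algebra \textbf{178} (1995), 194--223.

\bibitem{DL}
E.~Detomi, A.~Lucchini, \textit{Probabilistic generation of finite groups with a unique minimal normal subgroup}, J. London Math. Soc. (2) \textbf{87} (2013), 689--706.

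\bibitem{DLMS}
J.-L.~Du, A.~Lucchini, J.~Morris, P.~Spiga, \textit{Bounded-orbit lattice representations of finite groups}, arXiv:2609.35191 (2026).

\bibitem{Frucht}
R.~Frucht, \textit{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math. \textbf{6} (1938), 239--250.

\bibitem{Gabriel}
P.~Gabriel, \textit{Unzerlegbare Darstellungen I}, Manuscripta Math. \textbf{6} (1972), 71--103.

\bibitem{Gaschutz}
W.~Gasch\"utz, \textit{Zu einem von B.~H. und H.~Neumann gestellten Problem}, Math. Nachr. \textbf{14} (1955), 249--252.

\bibitem{GP}
I.~M.~Gelfand, V.~A.~Ponomarev, \textit{Problems of linear algebra and classification of quadruples of subspaces in a finite-dimensional vector space}, in Hilbert space operators and operator algebras (Tihany, 1970), Colloq. Math. Soc. J\'anos Bolyai \textbf{5}, North-Holland, 1972, 163--237.

\bibitem{Goodman}
A.~J.~Goodman, \textit{The edge-orbit conjecture of Babai}, J. Combin. Theory Ser. B \textbf{57} (1993), 26--35.

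\bibitem{GR}
R.~M.~Guralnick, G.~R.~Robinson, \textit{On the commuting probability in finite groups}, J. Algebra \textbf{300} (2006), 509--528.

\bibitem{LM}
A.~Lucchini, F.~Menegazzo, \textit{Generators for finite groups with a unique minimal normal subgroup}, Rend. Sem. Mat. Univ. Padova \textbf{98} (1997), 173--191.

\end{thebibliography}

\end{document}
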